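# Conflict avoidance for any number of players through exactly solvable quantum walks

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum walks (QWs) can serve as a source of collective decisions, with each coordinate of the measured position giving the choice of one player. Shiratori *et al.* showed that entangled coins can prevent two or three players from ever choosing the same option. They left open the case of more players and the control of the selection rates. This paper treats $k$ players and $N$ options for all $2\le k\le N$ and $N\ge3$. First, it classifies the conflict-free subnetworks and finds the exact time needed to cover them. Second, it constructs a local, time-independent coin under which the interacting players are unitarily equivalent to free bosons. This gives the spectrum and all amplitudes in closed form. For an explicit coin angle, every conflict-free decision provably occurs, from the fewest possible starting nodes and at the earliest possible time. Third, it shows that time-independent coins can produce an exactly uniform conflict-free decision within $2N-3$ steps, whatever the number of players. Time-dependent coins produce any prescribed conflict-free distribution in an optimal number of steps.

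## I. Introduction

Quantum interference offers ways of processing information that have no direct classical counterpart. The quantum walk (QW) is among the simplest models of such interference, and it underlies many quantum algorithms [1]. More recently, QWs have been used for decision making, where the measured position of the walker selects an arm of a bandit [2].

When several players decide at once, they may select the same option and reduce each other's reward. Photonic interference removes such decision conflicts for two players [3,4], and Ref. [4] lists three or more players as a task for future work. Shinkawa *et al.* determined when the probabilistic preferences of two players can be met without conflict [5].

The closest earlier work is that of Shiratori *et al.* [6]. They let one walker move on a two- or three-dimensional torus and chose coins that reflect it away from the conflict nodes. For three players, they proved that the non-conflict nodes split into two subnetworks when $N$ is odd and five when $N$ is even. A simulation with $N=5$ indicated that one starting node per subnetwork makes every non-conflict node observable. They named two remaining problems: larger numbers of players, and control of the rates at which the options are selected.

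This paper addresses both problems in the same model. Section III classifies the subnetworks for every $k$ and $N$ (Theorems 1 and 2). Section IV introduces a coin for which the conflict-free walk is exactly solvable (Theorem 3) and proves that it reaches every non-conflict node (Theorem 4). Section V controls the distribution of the decisions exactly (Theorems 5 and 6).

Several ingredients come from other fields. Cyclic order is a familiar invariant of tokens moving on a cycle [7]. Viewing a cluster of excluding particles as a pile on one site is the classical correspondence between exclusion and zero-range processes [8]. Folding a lattice by an affine reflection group is the method of images used for non-colliding random walks [9,10]. The matrices in our coin describe several photons at a beam splitter [11]. A different constrained system, the continuous-time quantum centipede, has been mapped to free fermions [12]. To our knowledge, the equivalence between a conflict-free coined walk and free bosons is new.

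## II. QW on a $k$D torus

### A. Mathematics of the walk

Throughout, $N\ge3$ and $2\le k\le N$. A node is a vector $x\in\mathbb Z_N^k$. An inner state is a word $c\in\{L,R\}^k$, where $L=-1$ and $R=+1$. The all-ones vector is written $\mathbf 1$. One step of the walk is $W=SC$, with

$$
C=\sum_x|x\rangle\langle x|\otimes C(x),\qquad S|x,c\rangle=|x+c,c\rangle ,
$$

where each coin $C(x)$ is a $2^k\times2^k$ unitary matrix. The coins do not depend on time unless this is stated.

### B. Average probability distribution

Let $p_t(x)$ be the probability of observing the walker at $x$ at time $t$, and let $\bar p_T=T^{-1}\sum_{t<T}p_t$. For an initial state $\Psi$, the average converges to

$$
\bar p_\infty(x)=\sum_E\|P_xP_E\Psi\|^2, \tag{1}
$$

where $P_x$ projects onto node $x$ and the $P_E$ are the spectral projections of $W$ [13]. If $\bar p_\infty(x)=0$, then $P_xP_E\Psi=0$ for all $E$, and hence $p_t(x)=0$ for all $t$.

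### C. Relating QWs on a $k$D torus to decision making

When the walker is observed at $x$, player $i$ takes option $x_i$. Let $\Omega$ be the set of non-conflict nodes, that is, nodes with pairwise distinct coordinates. A *path* is a sequence of nodes in $\Omega$ whose successive differences lie in $\{L,R\}^k$. A *subnetwork* is a class of nodes joined by paths. A *seed* is a node on which the initial state has nonzero amplitude.

Call a walk *conflict-free* if $p_t$ is supported on $\Omega$ for all $t$. For such a walk, even with time-dependent coins,

$$
p_t(x)>0\ \Longrightarrow\ \text{some path of $t$ steps leads from a seed to $x$.} \tag{2}
$$

This follows by induction on $t$, because the coins do not change the position.

At $x\in\Omega$, a word $c$ is *incoming* if $x-c\in\Omega$ and *outgoing* if $x+c\in\Omega$. Let $\mathrm{In}(x)$ and $\mathrm{Out}(x)$ be the spans of these words. The map $c\mapsto-c$ shows that their dimensions are equal. The words $L^k$ and $R^k$ belong to both.

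A coin is *reflecting* if $C(x)\,\mathrm{In}(x)=\mathrm{Out}(x)$ for every $x\in\Omega$. This is the design principle of Ref. [6]. With reflecting coins, the space

$$
\mathcal H_\Omega=\bigoplus_{x\in\Omega}|x\rangle\otimes\mathrm{In}(x)
$$

is invariant under $W$, so every walk started in it is conflict-free. The coins at conflict nodes play no role.

## III. Decision making of $k$ players: network decomposition

### A. Tracks, gaps and lifted coordinates

Put $n=N$ for odd $N$ and $n=N/2$ for even $N$. Steps of $+2$ divide $\mathbb Z_N$ into *tracks* of $n$ places each. There is one track for odd $N$ and there are two for even $N$. Since every player moves by $\pm1$, a conflict can arise only between players on the same track.

At $x\in\Omega$, move from $x_i$ in steps of $+2$. Let $\sigma_x(i)$ be the first player met, and let the *gap* $g_i(x)$ be the number of vacant places passed. The cycles of the permutation $\sigma_x$ are the groups of players that share a track. On a cycle of length $a$, the gaps sum to $n-a$.

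Call a permutation *admissible* if it has one cycle when $N$ is odd, or one or two cycles of length at most $n$ when $N$ is even. These are exactly the permutations that occur as $\sigma_x$. Write $\Omega_\sigma=\{x\in\Omega:\sigma_x=\sigma\}$.

Fix an admissible $\sigma$. Renumber the players, keeping player 1, so that its cycles are $(1,\dots,a)$ and, if $b=k-a>0$, $(a+1,\dots,k)$. For a cycle $Z$, let $\mathbf 1_Z$ be its indicator vector and put $\ell_Z=2(n-|Z|)$. Define

$$
P=\{w\in\mathbb Z^k:\ \text{all $w_i$ have the same parity}\},
$$

$$
A=\{w\in P:\ w_i\le w_{i+1}\le\dots\le w_j\le w_i+\ell_Z\ \text{ for each cycle } Z=(i,\dots,j)\}.
$$

The projection from $A$ to the torus is

$$
\mathrm{pr}(w)_i=\begin{cases}w_i+2(i-1)&(i\le a),\\ w_i+2(i-a-1)+1&(i>a),\end{cases}\pmod N .
$$

A point $w\in A$ with $\mathrm{pr}(w)=x$ is a *lift* of $x$. Let $\Lambda_0$ be the lattice generated by the vectors $N\mathbf 1_Z$.

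**Lemma 1.**

1. The map $\mathrm{pr}$ sends $A$ onto $\Omega_\sigma$, and its fibres are the cosets $w+\Lambda_0$.
2. For $w\in A$ and a word $c$, we have $\mathrm{pr}(w)+c\in\Omega$ if and only if $w+c\in A$.
3. Points $w,w'\in A$ are joined by exactly $T$ steps inside $A$ if and only if $w'-w\equiv T\mathbf 1 \pmod 2$ and $\|w'-w\|_\infty\le T$.

*Proof.* (1) A node of $\Omega_\sigma$ is determined by its gaps and by the position of the first player of each cycle. The slacks in the inequalities defining $A$ are the numbers $2g_i$. The first coordinate of each cycle is determined modulo $N$. If there are two cycles, then $N$ is even, and the offset $+1$ accounts for the opposite parities of the two tracks.

(2) A step changes $g_i$ by $(c_{\sigma(i)}-c_i)/2\in\{-1,0,1\}$. If some gap becomes $-1$, players $i$ and $\sigma(i)$ coincide. Otherwise $w+c\in A$, and its projection lies in $\Omega$.

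(3) The conditions are clearly necessary. If they hold, put

$$
w_i(t)=\min\{w_i+t,\ w_i'+T-t\}.
$$

This starts at $w$, ends at $w'$, and changes each coordinate by $\pm1$ per step. It stays in $A$, because $A$ is closed under adding $\pm\mathbf 1$ and under coordinatewise minima of points with equal parity. ∎

### B. Number and size of the subnetworks

**Theorem 1.** *The subnetworks are exactly the sets $\Omega_\sigma$ with $\sigma$ admissible. Their sizes are*

$$
|\Omega_\sigma|=N\binom{n-1}{k-1}\quad\text{(one cycle)},\qquad
|\Omega_\sigma|=Nn\binom{n-1}{a-1}\binom{n-1}{b-1}\quad\text{(two cycles)}.
$$

*Their number is $\nu=(k-1)!$ for odd $N$. For even $N$ it is*

$$
\nu=(k-1)!\,\Bigg([k\le n]+\frac k2\sum_{\substack{a+b=k\\ 1\le a,b\le n}}\frac1{ab}\Bigg),
$$

*where $[k\le n]$ is $1$ if $k\le n$ and $0$ otherwise. A conflict-free walk that can reach all of $\Omega$ needs at least $\nu$ seeds.*

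*Proof.* By Lemma 1(2), no path leaves $\Omega_\sigma$. Any two points of $A$ satisfy Lemma 1(3) for a large $T$ of suitable parity, so $\Omega_\sigma$ is connected.

Player 1 has $N$ possible positions, and player $a+1$ then has $n$. The gaps of a cycle of length $a$ can be chosen in $\binom{n-1}{a-1}$ ways. This gives the sizes.

There are $(k-1)!$ permutations with one cycle. Summing $\frac12\binom ka(a-1)!\,(b-1)!=k!/(2ab)$ over ordered pairs $(a,b)$ counts those with two cycles. The last claim follows from (2). ∎

**Table I.** Number $\nu$ of non-conflict subnetworks.

| Players | 2 | 3 | 4 | 5 | $k$ |
|---|---|---|---|---|---|
| Odd $N\ge k$ | 1 | 2 | 6 | 24 | $(k-1)!$ |
| Even $N\ge2k$ | 2 | 5 | 17 | 74 | $(k-1)!\,\big(1+\sum_{j<k}1/j\big)$ |

For $k=3$, the sizes become $N(N-1)(N-2)/2$ for odd $N$, and $N(N-2)(N-4)/8$ and $N^2(N-2)/4$ for even $N$. These are the values found in Ref. [6].

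### C. Time needed to cover a subnetwork

For even $N$, the parity of $x_1$ alternates, so only half of a subnetwork can be reached from one seed at a given time. Given $y\in\Omega_\sigma$, call $x\in\Omega_\sigma$ *$T$-compatible* if $N$ is odd, or if $N$ is even and $x_1-y_1\equiv T\pmod 2$.

**Theorem 2.** *Every $T$-compatible node is the end of a $T$-step path from $y$ if and only if*

$$
T\ge\max_Z\Big(2n-|Z|-1-\min_{i\in Z}g_i(y)\Big).
$$

*The least value of this threshold over $y\in\Omega_\sigma$ is*

$$
T_\sigma=\max_Z\big(2n-|Z|-\lfloor n/|Z|\rfloor\big).
$$

*It is attained when $y$ is evenly spaced, meaning that the gaps within each cycle differ by at most one.*

*Proof.* Lift $y$ to $w$. A $T$-compatible node $x$ has a lift $w'$ for which $d=(w'-w+T\mathbf 1)/2$ is an integer vector. Passing to another such lift adds an arbitrary multiple of $n$ to $d$, independently on each cycle. By Lemma 1, $x$ is reachable exactly when some choice gives $0\le d_i\le T$ for all $i$.

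Fix a cycle $Z$ and put $\gamma=\min_{i\in Z}g_i(y)$. For distinct $i,j\in Z$, the difference $d_j-d_i$ is the sum of $g_h(x)-g_h(y)$ along the cyclic arc from $i$ to $j$. Hence

$$
\max_Zd-\min_Zd\le n-|Z|-\gamma . \tag{3}
$$

For $|Z|=1$, both sides are zero. Choosing the lift with $0\le\min_Zd\le n-1$ proves sufficiency.

For necessity, let $x$ have all $n-|Z|$ vacancies of $Z$ in a gap where $y$ has the value $\gamma$. Then (3) is an equality. Translate these players along their track until $\min_Zd\equiv n-1\pmod n$. Every lift with $d\ge0$ then has $\max_Zd\ge2n-|Z|-1-\gamma$.

Finally, $\gamma\le\lfloor n/|Z|\rfloor-1$, with equality for even spacing. ∎

Put $T^*=\max_\sigma T_\sigma$. For odd $N$,

$$
T^*=2N-k-\lfloor N/k\rfloor ,
$$

and for even $N$ we have $T^*<N$.

## IV. Decision making of $k$ players by block coins

Connectivity alone does not show that a node is observed. A reflecting coin may block a transition, and amplitudes may cancel. This section constructs a coin whose dynamics can be followed exactly.

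### A. Entanglement of the coins: blocks

At a node $x\in\Omega$, link player $i$ to player $\sigma(i)$ whenever $g_i=0$. The linked groups are called *blocks*. Unless it fills a whole track, a block of $m$ players is a chain occupying $z,z+2,\dots,z+2(m-1)$.

Read the inner states along such a chain. By the proof of Lemma 1(2), an outgoing word contains no adjacent pair $RL$, and an incoming word contains no adjacent pair $LR$. The allowed words on the block are therefore

$$
R^rL^{m-r}\ \text{(incoming)},\qquad L^{m-s}R^s\ \text{(outgoing)},\qquad 0\le r,s\le m .
$$

There are $m+1$ of each kind, which is the number of states of $m$ bosons in two modes. This observation suggests the following coin.

Fix a $2\times2$ unitary matrix $U$. Let $|m,r\rangle$ be the normalized sum of all words of length $m$ with $r$ letters $R$. These vectors form an orthonormal basis of the symmetric subspace, which $U^{\otimes m}$ preserves. Define

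$$
D_m|R^rL^{m-r}\rangle=\sum_{s=0}^m\langle m,s|U^{\otimes m}|m,r\rangle\;|L^{m-s}R^s\rangle . \tag{4}
$$

On every other word, let $D_m$ reverse the order of the letters. Reversal maps the non-incoming words bijectively to the non-outgoing words, so $D_m$ is unitary.

If a block fills a track, its only allowed words are $L^m$ and $R^m$. In that case, let $D_m$ act as $U$ on these two words and as the identity on the others.

The *block coin* is

$$
C(x)=\bigotimes_{\text{blocks }B}D_{|B|}.
$$

It is reflecting, independent of time, and invariant under rotating all options. An isolated player simply uses $U$, and only players in the same block interact.

Our main example is

$$
U_\theta=\begin{bmatrix}\alpha&i\beta\\ i\beta&\alpha\end{bmatrix},\qquad \alpha=\cos\theta,\quad\beta=\sin\theta,\quad0<\theta<\pi/2 .
$$

For an open block of two players, $D_2$ sends $LR$ to $RL$. It maps the span of $(LL,RL,RR)$ to that of $(LL,LR,RR)$ by

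$$
\begin{bmatrix}\alpha^2&i\sqrt2\alpha\beta&-\beta^2\\ i\sqrt2\alpha\beta&\alpha^2-\beta^2&i\sqrt2\alpha\beta\\ -\beta^2&i\sqrt2\alpha\beta&\alpha^2\end{bmatrix}.
$$

### B. Equivalence with free bosons

Fix $\sigma$, and let $\mathcal H_\sigma$ be the part of $\mathcal H_\Omega$ supported on $\Omega_\sigma$. Players who fill a track move together as a single walker with coin $U$, so they can be replaced by one player. We may therefore assume $\ell_Z>0$ for each cycle.

Let $Q_Z$ be the lattice of integer vectors supported on $Z$ whose coordinates sum to zero. Define

$$
\Lambda=\Lambda_0+\sum_Z\ell_ZQ_Z,\qquad \mathbb T=P/\Lambda .
$$

The set $\mathbb T$ is a finite torus with twisted boundary conditions. On $\ell^2(\mathbb T)\otimes(\mathbb C^2)^{\otimes k}$, consider the walk without any interaction,

$$
V=S\,(I\otimes U^{\otimes k}).
$$

Let $G$ be the group of permutations of the players that preserve each cycle as a set. It acts on positions and inner states simultaneously and commutes with $V$. The $G$-invariant states describe free bosons, with one species for each occupied track.

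**Theorem 3.** *For every $U$, there is a unitary map $J$ from $\mathcal H_\sigma$ onto the $G$-invariant subspace such that the walk with block coins satisfies*

$$
JW=VJ .
$$

*The nodes of $\Omega_\sigma$ correspond bijectively to the $G$-orbits in $\mathbb T$, by $\mathrm{pr}(w)\leftrightarrow G[w]$. The map $J$ sends the states at a node to the invariant states on its orbit.*

*Proof.* *Step 1: positions.* Consider one cycle of length $a$, and write $\ell=\ell_Z$. Two vectors in $\mathbb Z^a$ are related by a permutation and a translation in $\ell Q_Z$ exactly when they have the same coordinate sum and the same multiset of residues modulo $\ell$.

Given $u\in\mathbb Z^a$, list all numbers in $u_1+\ell\mathbb Z,\dots,u_a+\ell\mathbb Z$ in nondecreasing order, with multiplicity. The vectors that have the residues of $u$ and satisfy $w_1\le\dots\le w_a\le w_1+\ell$ are precisely the windows of $a$ consecutive entries in this list. Moving a window forward by one place raises its sum by $\ell$. Hence exactly one window has the same sum as $u$.

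Since $\ell$ is even, parities are preserved. Applying this argument to each cycle shows that every $G$-orbit in $\mathbb T$ has a representative $w\in A$, unique up to $\Lambda_0$. Lemma 1(1) now gives the stated bijection.

*Step 2: stabilizers.* Let $w\in A$ and $g\in G$. The vector $gw-w$ has sum zero on each cycle. It therefore belongs to $\Lambda$ exactly when it belongs to $\sum_Z\ell_ZQ_Z$. This happens exactly when $g$ preserves the residue of each $w_i$ modulo the corresponding $\ell_Z$.

Two players in one cycle have equal residues exactly when all gaps on one of the two arcs between them vanish, that is, when they lie in the same block. Thus the stabilizer of $[w]$ is the group of permutations within the blocks.

*Step 3: inner states.* By Steps 1 and 2, a $G$-orbit of pairs $([w],c)$ is specified by a node $x$ and the number $r_B$ of letters $R$ in each block $B$. These data determine exactly one incoming word and exactly one outgoing word at $x$.

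Let $|w,c\rangle_G$ be the normalized sum of the basis vectors in the orbit of $([w],c)$. For $x=\mathrm{pr}(w)$, define

$$
J|x,c\rangle=|w,c\rangle_G\quad(c\text{ incoming}),\qquad
J'|x,c\rangle=|w,c\rangle_G\quad(c\text{ outgoing}).
$$

Both maps send an orthonormal basis to the same orthonormal basis of the invariant subspace.

*Step 4: coin and shift.* An invariant vector on the orbit $G[w]$ is determined by its component at $[w]$. For $|w,c\rangle_G$, this component is

$$
|G[w]|^{-1/2}\bigotimes_B\big|\,|B|,r_B\big\rangle .
$$

Equation (4) therefore states that $(I\otimes U^{\otimes k})J=J'C$.

The shift permutes the basis vectors and commutes with $G$, so $S|w,c\rangle_G=|w+c,c\rangle_G$. If $c$ is outgoing at $x$, then $w+c\in A$ by Lemma 1(2), and $c$ is incoming at $x+c$. Hence $SJ'=JS$. Combining the two identities gives

$$
VJ=SJ'C=JSC=JW .\qquad∎
$$

Theorem 3 reduces the interacting problem to a single walker. Let $K_t(z;c',c)$ be the amplitude for one walker on $\mathbb Z$ with coin $U$ to go from $|0,c\rangle$ to $|z,c'\rangle$ in $t$ steps.

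**Corollary 1.** *Let $c,c'$ be incoming words at $x=\mathrm{pr}(w)$ and $x'=\mathrm{pr}(w')$. Put $s=\prod_Br_B!\,(|B|-r_B)!$ for $(x,c)$, and define $s'$ likewise for $(x',c')$. Then*

$$
\langle x',c'|W^t|x,c\rangle=\frac1{\sqrt{ss'}}\sum_{\lambda\in\Lambda}\prod_Z\operatorname{per}\big[K_t(w_i'+\lambda_i-w_j;\,c_i',c_j)\big]_{i,j\in Z},
$$

*where $\operatorname{per}$ is the permanent. For $U=U_\theta$, the eigenvalues of $W$ on $\mathcal H_\sigma$ are*

$$
\prod_{i=1}^ke^{\pm i\omega(p_i)},\qquad\cos\omega(p)=\alpha\cos p,
$$

*where the signs are independent and the momenta satisfy $p\cdot\lambda\in2\pi\mathbb Z$ for all $\lambda\in\Lambda$. A choice of momenta and signs contributes whenever the corresponding product of plane waves has nonzero $G$-symmetrization.*

*Proof.* The stabilizer of $([w],c)$ has order $s$, so

$$
J|x,c\rangle=(|G|s)^{-1/2}\sum_{g\in G}g\,|[w],c\rangle .
$$

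The kernel of $V^t$ is the product of the single-walker kernels, summed over $\Lambda$. Summing over $G$ produces the permanents.

For the spectrum, Fourier transformation on $\mathbb T$ turns $V$ into $\bigotimes_i\mathrm{diag}(e^{ip_i},e^{-ip_i})U_\theta$. Each factor has determinant $1$ and trace $2\alpha\cos p_i$. The symmetrizations of the resulting eigenvectors span the invariant subspace. ∎

The solution is especially simple when the players start in one block.

**Corollary 2.** *Let $k<n$, and let $\phi=\phi_L|L\rangle+\phi_R|R\rangle$ be a unit vector. Start at the node $(0,2,\dots,2k-2)$ with inner state*

$$
\sum_{r=0}^k\binom kr^{1/2}\phi_L^{k-r}\phi_R^r\,|R^rL^{k-r}\rangle .
$$

*If $2t<\min\{2(n-k),N\}$, the decision at time $t$ is distributed as*

$$
x_i=\xi_{(i)}+2(i-1)\pmod N .
$$

*Here $\xi_{(1)}\le\dots\le\xi_{(k)}$ are the sorted outcomes of $k$ independent $t$-step QWs on $\mathbb Z$, each started in $|0\rangle\otimes\phi$.*

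*Proof.* The map $J$ sends the initial state to $|[0]\rangle\otimes\phi^{\otimes k}$. Every nonzero $\lambda\in\Lambda$ has $\|\lambda\|_\infty\ge\min\{2(n-k),N\}$, so distinct points of $[-t,t]^k$ remain distinct in $\mathbb T$. The free walk therefore has a product distribution. Sorting an outcome gives the representative of its orbit in $A$. ∎

In this regime, the conflict-free statistics of the $2^k$-dimensional coin can be obtained from one two-state walk. It suffices to send $k$ photons into one input mode of that walk, sort the detected positions, and add the fixed offsets.

### C. Access to all non-conflict nodes

**Theorem 4.** *Let $\tan\theta$ be transcendental, for example $\theta=1$, and use the block coins built from $U_\theta$. For the initial state $|y,L^k\rangle$,*

$$
p_t(x)>0\iff\text{some path of $t$ steps leads from $y$ to $x$.}
$$

*Consequently, a superposition of such states with one seed in each subnetwork has $\bar p_\infty(x)>0$ for every $x\in\Omega$. With evenly spaced seeds, all $t$-compatible nodes have positive probability at every time $t\ge T^*$. No conflict-free walk achieves this with fewer seeds, or at an earlier time with the same number of seeds.*

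*Proof.* Put $z=i\tan\theta$. Expanding (4) gives

$$
\langle m,s|U_\theta^{\otimes m}|m,r\rangle=\alpha^m\binom mr^{-1/2}\binom ms^{-1/2}\sum_{u,u'}z^{h(u,u')} .
$$

The sum runs over words $u,u'$ with $r$ and $s$ letters $R$, respectively, and $h$ is the Hamming distance. For a block that fills a track, the allowed entries are $\alpha$ and $\alpha z$.

Thus every entry of $C(x)$ from an incoming word to an outgoing word equals $\alpha^\kappa$ times a nonzero polynomial in $z$. This polynomial has nonnegative algebraic coefficients, and the exponent $\kappa$ is constant on the subnetwork.

The amplitude $\langle x,c|W^t|y,L^k\rangle$ is a sum over paths of products of such entries. It equals $\alpha^{\kappa t}F(z)$ for a polynomial $F$ with nonnegative algebraic coefficients. If at least one path contributes, then $F$ is not the zero polynomial. Since $z$ is transcendental, $F(z)\ne0$. Together with (2), this proves the equivalence. The number $\tan1$ is transcendental by Lindemann's theorem.

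Different subnetworks do not interfere. The remaining claims follow from (1), (2) and Theorems 1 and 2. ∎

Comparison with (2) shows that this single coin has the largest support that any conflict-free walk from the same seed can have, at every time.

## V. Decision making with prescribed selection rates

We now choose the coins so as to obtain a given distribution exactly. The basic device is to take square roots of the probability flow of a random path. It was used with time-dependent coins by Montero on the line [14] and by Andrade *et al.* on general graphs [15]. The new points here are the removal of the time dependence in Theorem 5 and the optimal time in Theorem 6.

Let $X_0,\dots,X_T$ be a random path in $\Omega$. Define

$$
u_0(x)=\sqrt{\Pr(X_0=x)}\,|L^k\rangle,
$$

$$
u_t(x)=\sum_c\sqrt{\Pr(X_t=x,\ X_{t-1}=x-c)}\,|c\rangle\quad(1\le t\le T),
$$

$$
v_t(x)=\sum_c\sqrt{\Pr(X_t=x,\ X_{t+1}=x+c)}\,|c\rangle\quad(0\le t<T).
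$$

Then $u_t(x)\in\mathrm{In}(x)$ and $v_t(x)\in\mathrm{Out}(x)$, and both have squared norm $\Pr(X_t=x)$. Moreover,

$$
S\sum_x|x\rangle\otimes v_t(x)=\sum_x|x\rangle\otimes u_{t+1}(x). \tag{5}
$$

If the coin at time $t$ sends $u_t(x)$ to $v_t(x)$ for every $x$, the walk therefore has the same position distribution as $X_t$ at all times up to $T$.

### A. Exact fairness with time-independent coins

As in Ref. [6], a *difference group* is a set $\{x+j\mathbf 1:j\in\mathbb Z_N\}$. The next theorem prescribes the weight of every difference group. The idea is to let one player serve as a clock, in the spirit of Feynman's clock register [16].

**Theorem 5.** *Let $\pi$ be a distribution on $\Omega$ that is constant on each difference group. There are time-independent reflecting coins and an initial state with at most one seed per subnetwork such that*

$$
\frac1N\sum_{t=N-2}^{2N-3}p_t(x)=\pi(x)\qquad\text{for all }x\in\Omega .
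$$

*In particular, for any number of players, measuring at a uniformly random time in this window can give an exactly uniform conflict-free decision.*

*Proof.* Put $t_0=N-2$, and define the slices $Y_t=\{x\in\Omega:x_1=-t\}$ for $0\le t\le N-1$. They partition $\Omega$, and each contains exactly one node of every difference group. In each subnetwork, take the seed $\mathrm{pr}(0)\in Y_0$.

*Step 1: paths.* Every $x\in Y_{t_0}$ has a lift $w'$ with $w_1'=-t_0$. On the first cycle,

$$
-t_0\le w_i'\le-t_0+2(n-a)\le t_0 .
$$

The last inequality holds because $n-a=N-k\le N-2$ for odd $N$, and $n-a\le n-1\le N-2$ for even $N$.

If there is a second cycle, choose the lift so that $-t_0\le w_{a+1}'\le-t_0+2(n-1)$. Its coordinates then lie between $-t_0$ and $-t_0+2(2n-1-b)\le t_0$.

By Lemma 1(3), there is a path of $t_0$ steps from the seed to $x$, with lift running from $0$ to $w'$. Since $w_1'=-t_0$, player 1 moves left at every step. Choose this path with probability $N\pi(x)$. These probabilities sum to one over $Y_{t_0}$.

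*Step 2: coins.* The resulting random path satisfies $X_t\in Y_t$. Hence, at each node, $u_t(x)$ and $v_t(x)$ are nonzero for at most one value of $t$. They involve only words with $c_1=L$, so they are orthogonal to $|R^k\rangle$. We require

$$
\begin{aligned}
x\in Y_t,\ t<t_0:&\quad C(x)u_t(x)=v_t(x),\qquad C(x)|R^k\rangle=|R^k\rangle,\\
x\in Y_{t_0}:&\quad C(x)u_{t_0}(x)=\sqrt{N\pi(x)}\,|R^k\rangle,\\
x\in Y_{N-1}:&\quad C(x)|R^k\rangle=|R^k\rangle .
\end{aligned}
$$

At each node, these rules define an isometry from a subspace of $\mathrm{In}(x)$ into $\mathrm{Out}(x)$. Since the two spaces have equal dimension, it extends to a reflecting coin.

*Step 3: evolution.* By (5), the probability of $x\in Y_{t_0}$ at time $t_0$ is $N\pi(x)$. The next coin turns every inner state into $R^k$. The walker then moves by $\mathbf 1$ at each step and returns to $Y_{t_0}$ only after $N$ steps. Therefore

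$$
p_{t_0+j}(x+j\mathbf 1)=N\pi(x)\qquad(x\in Y_{t_0},\ 0\le j\le N-1).
$$

Every node of $\Omega$ has exactly one representation as such an $x+j\mathbf 1$. Averaging over $j$ proves the claim. ∎

The time $2N-3$ is optimal up to a factor of four. Indeed, a seed $y$ needs $\lfloor N/2\rfloor$ steps to reach $y+\lfloor N/2\rfloor\mathbf 1$.

It is also essential that the window does not begin at $t=0$. The average $\bar p_T$ gives the seeds total weight at least $1/T$. With $\nu$ seeds, it cannot be exactly uniform before $T=|\Omega|/\nu$, which is of order $N^k$ for fixed $k$.

### B. Arbitrary distributions with time-dependent coins

**Theorem 6.** *Let $\pi$ be any distribution on $\Omega$. There are time-dependent reflecting coins such that $p_{T^*}=\pi$, using at most one seed per subnetwork for odd $N$ and at most two for even $N$. If $\pi$ has full support, no conflict-free walk produces it at a fixed time with fewer seeds. With this number of seeds, none produces it before time $T^*$.*

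*Proof.* In each subnetwork, take an evenly spaced seed $y$. For even $N$, also take $y+\mathbf 1$. By Theorem 2, every $x\in\Omega$ is the end of a $T^*$-step path from one of these seeds. Choose that path with probability $\pi(x)$. At each time, extend $u_t(x)\mapsto v_t(x)$ to a reflecting coin. Equation (5) gives $p_{T^*}=\pi$.

Now let $\pi$ have full support. By (2), each subnetwork needs a seed. For even $N$, it needs one seed with $x_1$ even and one with $x_1$ odd. With exactly these numbers, each seed must reach all of its compatible nodes. Theorem 2 then gives $T\ge T_\sigma$ for every $\sigma$. ∎

**Corollary 3.** *Suppose player $i$ wishes to select option $j$ with probability $q_{ij}$. A conflict-free QW can meet all these rates exactly if and only if $\sum_iq_{ij}\le1$ for every $j$. When this holds, $T^*<2N$ steps suffice from the seeds of Theorem 6.*

*Proof.* For fixed $j$, the events $x_i=j$ are disjoint on $\Omega$, so the condition is necessary.

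Conversely, if $k<N$, append $N-k$ rows with entries $(1-\sum_iq_{ij})/(N-k)$. The resulting square matrix is doubly stochastic, as is $q$ itself when $k=N$. By Birkhoff's theorem [17], it is a convex combination of permutation matrices. Their first $k$ rows define a distribution on $\Omega$ with the required marginals. Theorem 6 applies to this distribution. ∎

For two players, this feasibility condition is that of Ref. [5].

## VI. Conclusion

This paper has extended conflict avoidance by QWs from three players to any number. The subnetworks are labelled by permutations with at most two cycles, which determines their sizes, the least number of seeds, and the exact covering time.

The allowed moves of a block of players match the states of bosons in two modes. The resulting local coin makes the conflict-free walk unitarily equivalent to a free bosonic walk. For an explicit angle, it gives every conflict-free decision a positive probability, a property previously supported by a simulation with three players and five options.

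The selection rates can also be controlled exactly. Time-independent coins yield every distribution that is constant on difference groups within $2N-3$ steps, and time-dependent coins yield every distribution in optimal time.

Two questions remain. The coins of Sec. V may depend on the positions of all players, and it is not known how much of this control is possible with coins that act only within blocks. It is also open which distributions time-independent coins can produce at one fixed time of order $N$.

## References

1. R. Portugal, *Quantum Walks and Search Algorithms* (Springer, 2013).
2. T. Yamagami *et al.*, Bandit algorithm driven by a classical random walk and a quantum walk, Entropy **25**, 843 (2023).
3. T. Amakasu *et al.*, Conflict-free collective stochastic decision making by orbital angular momentum of photons through quantum interference, arXiv:2107.00877.
4. K. Konaka, A. Röhm, T. Mihana, and R. Horisaki, Scalable conflict-free decision making with photons, arXiv:2504.08331.
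5. H. Shinkawa *et al.*, Optimal preference satisfaction for conflict-free joint decisions, arXiv:2205.00799.
6. H. Shiratori, T. Yamagami, E. Segawa, T. Mihana, A. Röhm, and R. Horisaki, Multi-player conflict avoidance through entangled quantum walks, arXiv:2508.14456.
7. C. Defant and N. Kravitz, Friends and strangers walking on graphs, arXiv:2009.05040.
8. M. R. Evans and T. Hanney, Nonequilibrium statistical mechanics of the zero-range process and related models, J. Phys. A **38**, R195 (2005).
9. I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, Proc. Amer. Math. Soc. **115**, 27 (1992).
10. D. J. Grabiner, Random walk in an alcove of an affine Weyl group, and non-colliding random walks on an interval, J. Combin. Theory Ser. A **97**, 285 (2002).
11. M. Stobińska, P. P. Rohde, and P. Kurzyński, Quantum leap: how to complete a quantum walk in a single step, arXiv:1504.05480.
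12. P. L. Krapivsky, J. M. Luck, and K. Mallick, Quantum centipedes: collective dynamics of interacting quantum walkers, arXiv:1603.04601.
13. D. Aharonov, A. Ambainis, J. Kempe, and U. Vazirani, Quantum walks on graphs, in *Proc. 33rd STOC* (2001), p. 50.
14. M. Montero, Quantum and random walks as universal generators of probability distributions, arXiv:1609.06711.
15. M. G. Andrade, F. de Lima Marquezino, and D. R. Figueiredo, Quantum walks can unitarily represent random walks on finite graphs, arXiv:2103.06463.
16. R. P. Feynman, Quantum mechanical computers, Found. Phys. **16**, 507 (1986).
17. G. Birkhoff, Tres observaciones sobre el álgebra lineal, Univ. Nac. Tucumán Rev. Ser. A **5**, 147 (1946).
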